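\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\HH}{\mathbb H}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diam}{\mathrm{diam}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[SRB measures for attractors in Hilbert spaces]{A Short Proof of the Existence and Basic Properties of SRB Measures for Attractors in Hilbert Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{SRB measure, Hilbert space, partial hyperbolicity, volume lemma, observable sets}
\pagestyle{plain}

\begin{abstract}
We give a short proof of the theorem of Lian, Liu and Lu on SRB measures for attractors of $C^2$ maps of a Hilbert space: (i) existence under partial hyperbolicity; (ii) countability of the ergodic hyperbolic SRB measures; (iii) uniqueness and mixing on a topologically mixing uniformly hyperbolic attractor; (iv) finiteness on a uniformly hyperbolic attractor; (v) observability. All five follow from one local lemma, proved by the contraction principle. Parts (iii) and (iv) are obtained without H\"older continuity of the splitting, and (iv) without the non-wandering hypothesis.
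\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the theorem of Lian, Liu and Lu \cite{LLL} on SRB measures for infinite dimensional systems, such as the time-one maps of dissipative partial differential equations. We prove all of it by a short argument, and remove two of its hypotheses.

An invariant measure is an SRB measure if its conditional measures on unstable manifolds have densities. In finite dimensions these measures go back to Sinai, Ruelle and Bowen for uniformly hyperbolic attractors (see \cite{Bowen,BR}). Pesin and Sinai \cite{PS} constructed measures with densities on strong unstable manifolds for partially hyperbolic attractors. Pugh and Shub \cite{PuS}, building on Pesin's work, showed that a hyperbolic SRB measure has countably many ergodic components, each with a basin of positive volume.

In a Hilbert space there is no ambient volume and the map is usually not onto, but for dissipative equations the unstable manifolds have finite dimension \cite{R,LL}. The results above were extended to this setting in \cite{LLL}. Afterwards existence was proved in Banach spaces \cite{LLL2}. Blumenthal and Young \cite{BY2} gave a more direct proof of the absolute continuity of stable foliations, also in Banach spaces, and deduced ergodic decomposition and observability. Their paper is the closest to the present one.

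Let $f$ be a $C^2$ map of a separable Hilbert space $\HH$ with a compact attractor $\Lambda$. We say that $f|_\Lambda$ is {\bf partially hyperbolic} if there are $\lambda_0>0$ and a continuous splitting $\HH=E^u_x\oplus E^{cs}_x$, $x\in\Lambda$, with $E^u_x\ne\{0\}$, $Df_xE^u_x=E^u_{fx}$, $Df_xE^{cs}_x\subset E^{cs}_{fx}$ and
\[
|Df_x\xi|\ge e^{\lambda_0}|\xi|\quad(\xi\in E^u_x),\qquad |Df_x\eta|\le|\eta|\quad(\eta\in E^{cs}_x).
\]
It is {\bf uniformly hyperbolic} if moreover $|Df_x\eta|\le e^{-\lambda_0}|\eta|$ on $E^{cs}_x$. Here is a summary of the results; the remaining definitions are in Section \ref{S:Setting}.

\medskip
\noindent{\bf Theorem.} {\it Assume conditions {\rm C1)--C3)} of Section \ref{S:Setting}.
\begin{itemize}
\item[(i)] {\bf Existence:} A partially hyperbolic $\Lambda$ carries an SRB measure.
\item[(ii)] {\bf Countability:} The set of ergodic hyperbolic SRB measures on $\Lambda$ is at most countable.
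\item[(iii)] {\bf Uniqueness and Mixing:} A uniformly hyperbolic, topologically mixing $\Lambda$ carries exactly one SRB measure, and this measure is mixing.
\item[(iv)] {\bf Finiteness:} A uniformly hyperbolic $\Lambda$ carries only finitely many ergodic SRB measures.
\item[(v)] {\bf Observability:} Every hyperbolic SRB measure splits into at most countably many ergodic components, and the basin of each contains an observable set.
\end{itemize}}

\medskip
\noindent{\bf Remark:} In \cite{LLL} the splitting is assumed H\"older continuous in (iii) and (iv), and $f|_\Lambda$ is assumed non-wandering in (iv). In infinite dimensions no modulus of continuity can be expected for $E^u$ in general; see \cite[Remark 6.7]{BY1}.

\medskip
The proofs of (v) in \cite{LLL,BY2} construct Lyapunov charts, run graph transforms, prove that local stable manifolds vary continuously, and control the tangent planes and Jacobians of iterated transversals. For (iii) and (iv), \cite{LLL} also uses shadowing, spectral decomposition, Markov partitions, equilibrium states, Ruelle's inequality and the entropy formula. None of these is used here. From smooth ergodic theory we quote only the multiplicative ergodic theorem and the unstable manifold theorem, which are needed to define an SRB measure.

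Our tool is Lemma \ref{L:Main}. It describes the points whose orbits stay within $re^{-\sigma|k|}$ of a given orbit at time $k$, and its proof uses only Lipschitz estimates in the original norm. In backward time it gives unstable plaques with bounded distortion. In forward time it shows that the volume of a Bowen ball on a transversal is, up to a fixed factor, a number that depends only on the linearization along the central orbit. Volume can therefore be moved from one transversal to another by a covering argument, with no stable manifolds and no holonomy map.

Several ideas are borrowed. The integral equation in Lemma \ref{L:Main} is that of Lyapunov and Perron. Lemma \ref{L:Volume} is a nonuniform version of the volume lemma of Bowen and Ruelle \cite{BR}. Bowen balls with exponentially small radii appear in \cite{Th2} and \cite{BORH}. Proposition \ref{P:Transfer} follows the scheme of \cite{PuS,BY2}, where two transversals are compared by covering them with small dynamically defined sets. Averaging the images of an unstable disc is the method of \cite{PS}. The filling argument of Lemma \ref{L:Cover}(b) is of the kind used in \cite{ABV}, and the partition in the appendix is modelled on \cite{LS}. The proof of (v) is a form of Hopf's argument, and the use of weak limits to obtain mixing is due to Babillot \cite{Ba} and Coud\`ene \cite{C}. Our contribution is the volume estimate in Lemma \ref{L:Main}, with its derivation from the integral equation alone, and the reduction of all five statements to that lemma. We do not recover the explicit formulas for conditional densities or holonomy Jacobians found in \cite{LLL,BY2}; the theorem does not need them.

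Section \ref{S:Setting} contains the definitions and precise statements. Section \ref{S:Exist} proves the local lemma and (i), Section \ref{S:Obs} proves (ii) and (v), and Section \ref{S:Unif} proves (iii) and (iv). The appendix proves a measure theoretic reformulation of the SRB property.

\section{Settings and Main Results}\label{S:Setting}

Throughout, $\HH$ is a separable Hilbert space and $f:\HH\to\HH$ is a $C^2$ map satisfying the standing hypotheses of \cite{LLL}:
\begin{itemize}
\item[C1)] $f$ is injective.
\item[C2)] $\Lambda$ is a nonempty compact set with $f\Lambda=\Lambda$. For $x\in\Lambda$ the operator $Df_x$ is injective and $\limsup_n\frac1n\log\|Df^n_x\|_\kappa<0$, where $\|\cdot\|_\kappa$ is the Kuratowski measure of noncompactness.
\item[C3)] $\Lambda=\bigcap_{n\ge0}f^n(U)$ for some open $U\supset\Lambda$.
\end{itemize}
Then $f|_\Lambda$ is a homeomorphism. We write $x_k=f^kx$. By compactness there are $M\ge1$ and $r_0>0$ such that the closed $r_0$-neighborhood of $\Lambda$ lies in $U$, and $\|Df\|,\|D^2f\|\le M$ on it.

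We denote $d$-dimensional Hausdorff measure on $\HH$ by $m_d$, or by $m$ when $d$ is understood. It is normalized to equal the Riemannian volume on $d$-dimensional $C^1$ submanifolds. An $L$-Lipschitz map increases it by a factor of at most $L^d$.

For $x\in\Lambda$, let $W^u(x)$ be the set of points $y$ that have a backward orbit with $|y_{-n}-x_{-n}|\to0$ exponentially. By C3) these sets, called {\it leaves}, lie in $\Lambda$, and so they partition it. For $\sigma>0$ and $x,y\in\Lambda$ put
\[
\rho_\sigma(x,y)=\sup_{n\ge0}e^{\sigma n}|x_{-n}-y_{-n}|\in[0,\infty].
\]
This is a metric, except that it may be infinite. It is lower semicontinuous on $\Lambda\times\Lambda$, it is at least $|x-y|$, and $f^{-1}$ contracts it by the factor $e^{-\sigma}$.

We now state the two classical results that we use \cite{R,Th1,LL}.

\begin{theorem}\label{T:Classical}
Let $\mu$ be an invariant Borel probability measure on $\Lambda$ with a positive Lyapunov exponent almost everywhere. There is an invariant Borel set $\Gamma$ of full measure such that the following hold for $x\in\Gamma$.
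\begin{itemize}
\item[(a)] {\rm (Multiplicative ergodic theorem.)} There is a bounded projection $P_x$, Borel in $x$, onto a subspace $E_x$ of finite dimension $d(x)\ge1$, with $Df_xP_x=P_{fx}Df_x$ and $Df_xE_x=E_{fx}$. As $n\to\infty$ we have $\frac1n\log\|P_{x_n}\|\to0$ and
\[
\tfrac1n\log\|Df_x^{-n}|_{E_x}\|\to-\lambda^+(x)<0,\qquad
\tfrac1n\log\|Df^n_x|_{\ker P_x}\|\to\lambda^-(x)\le0,
\]
where $\lambda^\pm$ are invariant Borel functions.
\item[(b)] {\rm (Unstable manifold theorem.)} The leaf $W^u(x)$ is an injectively immersed, second countable $C^1$ manifold, with tangent space $E_y$ at each of its points $y\in\Gamma$. For $0<\sigma<\lambda^+(x)$, the metric $\rho_\sigma$ is finite on $W^u(x)$ and induces its manifold topology, and there is $q=q(x,\sigma)$ such that
\begin{equation}\label{E:Local}
\rho_\sigma(x,y)\le1/q\quad\Longrightarrow\quad\rho_\sigma(x,y)\le q|x-y|.
\end{equation}
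\end{itemize}
\end{theorem}

The last sentence of (b) expresses the usual description of the local unstable disc at $x$. That disc contains every $y$ with $\rho_\sigma(x,y)$ small, $\rho_\sigma$ is comparable to the norm on it, and $W^u(x)$ is the union of the $f^n$-images of the discs at $x_{-n}$.

The measure $\mu$ is {\bf hyperbolic} if in addition it has no zero exponent, that is, $\lambda^-<0$ almost everywhere. The leaf volume $\Leb_x$ is the restriction of $m_{d(x)}$ to $W^u(x)$.

\begin{definition}\label{D:SRB}
Let $\mu$ be as in Theorem \ref{T:Classical}. A measurable partition $\mathcal P$ of $\Lambda$ is {\it subordinate} if, for $\mu$-a.e.\ $x$, the atom $\mathcal P(x)$ lies in $W^u(x)$ and is a neighborhood of $x$ in that manifold. We call $\mu$ an {\bf SRB measure} if, for every subordinate partition, the conditional measures satisfy $\mu^{\mathcal P}_x\ll\Leb_x$ for $\mu$-a.e.\ $x$.
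\end{definition}

The definition enters only through the following lemma, proved in Appendix \ref{S:App}.

\begin{lemma}\label{L:SRB}
The measure $\mu$ is SRB if and only if every Borel set $Y\subset\Gamma$ with $\mu(Y)>0$ contains a point $x$ with $\Leb_x(Y)>0$.
\end{lemma}

\begin{theorem}\label{T:Exist}
A partially hyperbolic $f|_\Lambda$ has an SRB measure.
\end{theorem}

\begin{theorem}\label{T:Count}
The set of ergodic hyperbolic SRB measures on $\Lambda$ is at most countable.
\end{theorem}

\begin{theorem}\label{T:Unique}
A uniformly hyperbolic and topologically mixing $f|_\Lambda$ has exactly one SRB measure. This measure is mixing.
\end{theorem}

\begin{theorem}\label{T:Finite}
A uniformly hyperbolic $f|_\Lambda$ has only finitely many ergodic SRB measures.
\end{theorem}

\begin{definition}\label{D:Obs}
A Borel set $Y\subset\HH$ is {\bf observable} if there are a nonempty open set $O\subset\HH$, a subspace $E$ of finite dimension $d$, and $\delta>0$, such that $m_d(Y\cap(z+E'))>0$ for every $z\in O$ and every $d$-dimensional subspace $E'$ within $\delta$ of $E$ in the gap metric.
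\end{definition}

In \cite{LLL} the point $z$ ranges only over an open subset of an affine complement of $E$, so our observable sets are observable in their sense.

A point $y\in\HH$ is {\it generic} for a probability measure $\nu$ on $\Lambda$ if $\frac1n\sum_{k<n}\phi(y_k)\to\int\phi\,d\nu$ for every continuous $\phi:\HH\to\mathbb R$. Two points $x,y$ are {\it asymptotic} if $|x_n-y_n|\to0$ as $n\to+\infty$. If $y$ is asymptotic to $x\in\Lambda$, then $\phi(y_n)-\phi(x_n)\to0$ for every continuous $\phi$, because $\Lambda$ is compact. Hence $y$ is generic for $\nu$ whenever $x$ is.

\begin{definition}
An {\bf ergodic attractor} is a pair $(K,\nu)$, with $K$ an invariant Borel set and $\nu$ an ergodic invariant probability measure on $K$, for which there is an observable set of points $y$ that are generic for $\nu$ and satisfy $\dist(y_n,K)\to0$.
\end{definition}

\begin{theorem}\label{T:Obs}
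Let $\mu$ be a hyperbolic SRB measure on $\Lambda$. There is an at most countable family of disjoint sets $K_i$ of positive measure, with $\mu(\bigcup_iK_i)=1$, such that each $(K_i,\mu|_{K_i}/\mu(K_i))$ is an ergodic attractor.
\end{theorem}

\section{Proof of Theorem \ref{T:Exist}}\label{S:Exist}

\subsection{The local lemma}\label{S:Local}
Fix $\sigma\in(0,1]$, $\ell\ge1$ and an integer $d\ge1$, and put
\[
\omega_k=e^{-\sigma|k|},\qquad\Sigma=\sum_{k\ge0}\omega_k^{1/3},\qquad\theta=\frac1{8\ell^2},\qquad r_*=\min\Big\{r_0,\frac1{32M\ell^2\Sigma}\Big\}.
\]
Note that $\omega_{k+1}^{-4/3}\le4\,\omega_k^{-4/3}$. The letters $C,c$ denote positive constants depending only on $\ell$ and $d$, and $a\asymp b$ means $cb\le a\le Cb$.

Let $x\in\Lambda$, and let $I\ni0$ be an interval of integers. Suppose that projections $P_k$ onto $d$-dimensional spaces $E_k$, $k\in I$, are given, with $Df_{x_k}P_k=P_{k+1}Df_{x_k}$. Put $Q_k=\mathrm{Id}-P_k$. Let $A_{k,j}=Df^{k-j}_{x_j}$ for $k\ge j$, and for $k<j$ let $A_{k,j}:E_j\to E_k$ be the inverse of $A_{j,k}|_{E_k}$. We assume that, for $j,k\in I$,
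\begin{equation}\label{E:Dich}
\|A_{k,j}Q_j\|\le\ell\,\omega_k\omega_j^{-4/3}\quad(k\ge j),\qquad
\|A_{k,j}P_j\|\le\ell\,\omega_k\omega_j^{-4/3}\quad(k\le j).
\end{equation}

A set $D\subset\HH$ is {\it flat at $x$} if $|Q_0(y-y')|\le\theta|P_0(y-y')|$ for all $y,y'\in D$. Equivalently, $D=\{x+u+g(u)\}$ is the graph of a $\theta$-Lipschitz map $g$ from a subset of $E_0$ to $\ker P_0$. A flat set is {\it $r$-full at $x$} if $g(u)$ is defined for all $|u|\le\ell r$ and $|g(0)|\le\theta r$.

We treat two cases together.
\begin{itemize}
\item[(F)] $I=\{0,\dots,n\}$, and $D$ is flat at $x$.
\item[(B)] $I=\{\dots,-1,0\}$, $n=0$, $D=\Lambda$, and $\sup_{j\le k\le0}\|A_{k,j}Q_j\|<\infty$.
\end{itemize}
Given $0<r\le r_*$, define
\[
S=\{y\in D:\ |y_k-x_k|\le r\omega_k\text{ for all }k\in I\},\qquad\pi_k(y)=P_k(y_k-x_k),
\]
and let $J_k(x)=|\det(A_{k,0}:E_0\to E_k)|$. On $E_k$ we use the norm
\begin{equation}\label{E:Norm}
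\|w\|_k=\sup_{j\in I,\ j\le k}|A_{j,k}w|/\omega_j\ \le\ \ell\,\omega_k^{-4/3}|w|.
\end{equation}

\begin{lemma}\label{L:Main}
In both cases the following hold.
\begin{itemize}
\item[(1)] For $y,y'\in S$ and $k\in I$ we have $|y_k-y'_k|\le2\ell\,\omega_k^{-1/3}|\pi_ky-\pi_ky'|$. In case {\rm (B)}, also $|Q_0(y-y')|\le(r/r_*)|P_0(y-y')|$.
\item[(2)] $\pi_n(S)\subset\{w\in E_n:\|w\|_n\le3\ell r\}$. In case {\rm (B)}, and in case {\rm (F)} when $D$ is $r$-full at $x$, also $\pi_n(S)\supset\{w\in E_n:\|w\|_n\le r/2\}$.
\item[(3)] $m(\pi_kY)\asymp J_k(x)\,m(Y)$ for all $Y\subset S$ and $k\in I$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $R_k(\xi)=f(x_k+\xi)-x_{k+1}-Df_{x_k}\xi$. Then
\begin{equation}\label{E:Rem}
|R_k(\xi)-R_k(\xi')|\le Mr\omega_k|\xi-\xi'|\qquad\text{if }|\xi|,|\xi'|\le r\omega_k .
\end{equation}
Give sequences $v=(v_k)_{k\in I}$ the norm $\|v\|=\sup_k|v_k|/\omega_k$. For $\|v\|\le r$ set, with $j$ ranging in $I$,
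\[
\mathcal R(v)_k=\sum_{j<k}A_{k,j+1}Q_{j+1}R_j(v_j)-\sum_{k\le j<n}A_{k,j+1}P_{j+1}R_j(v_j).
\]
We have $\mathcal R(0)=0$. By \eqref{E:Dich} and \eqref{E:Rem},
\begin{equation}\label{E:Lip}
\mathrm{Lip}(\mathcal R)\le\sum_j\ell\,\omega_{j+1}^{-4/3}Mr\,\omega_j^2\le4M\ell\Sigma r\le\frac{r}{8\ell r_*}\le\frac18 .
\end{equation}
If $y\in S$, then $v_k=y_k-x_k$ satisfies $v_{k+1}=Df_{x_k}v_k+R_k(v_k)$. Solving for $Q_kv_k$ from the left end of $I$, and for $P_kv_k$ from the right end, gives
\begin{equation}\label{E:LP}
v_k=\big[A_{k,0}Q_0v_0\big]+A_{k,n}P_nv_n+\mathcal R(v)_k .
\end{equation}
Here and below the bracketed term is absent in case (B), since there $A_{k,j}Q_jv_j\to0$ as $j\to-\infty$.

\smallskip
(1) Let $\Delta_k=y_k-y'_k$ and $u_k=P_k\Delta_k=\pi_ky-\pi_ky'$. Subtract the equations \eqref{E:LP} for $y$ and $y'$. By flatness, the bracketed terms contribute at most $\ell|Q_0\Delta_0|\le\ell^2\theta|\Delta_0|\le\frac18\|\Delta\|$ to $\|\Delta\|$. With \eqref{E:Lip} we get
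\[
\|\Delta\|\le2\|u_n\|_n .
\]
The same argument applies on the interval $I\cap(-\infty,k]$ for any $k\in I$. It gives $|\Delta_k|\le2\omega_k\|u_k\|_k$, and \eqref{E:Norm} yields the first claim. In case (B), equation \eqref{E:LP} at $k=0$ reads $Q_0v_0=\mathcal R(v)_0$. Hence $|Q_0\Delta_0|\le\mathrm{Lip}(\mathcal R)\cdot2\ell|u_0|\le(r/r_*)|u_0|$.

\smallskip
(2) By \eqref{E:LP}, $\|P_nv_n\|_n\le r+\ell r+r/8\le3\ell r$. Conversely, let $\|w\|_n\le r/2$. On the ball $\|v\|\le r$ define
\[
T(v)_k=\big[A_{k,0}\,g(P_0v_0)\big]+A_{k,n}w+\mathcal R(v)_k .
\]
Then $\mathrm{Lip}(T)\le\ell^2\theta+\frac18=\frac14$ and $\|T(0)\|\le\ell\theta r+\frac r2\le\frac58r$. So $T$ is a contraction of the ball into itself. Its fixed point $v$ satisfies $v_{k+1}=Df_{x_k}v_k+R_k(v_k)$ and $P_nv_n=w$. Thus $(x_k+v_k)$ is the orbit of $y=x+v_0$. In case (F) we have $Q_0v_0=g(P_0v_0)$, so $y\in D$. In case (B) the backward orbit of $y$ stays in $U$, so $y\in\Lambda$ by C3). In both cases $y\in S$ and $\pi_ny=w$.

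\smallskip
(3) Let $k,k+1\in I$. With the notation of (1),
\[
A_{k,k+1}u_{k+1}-u_k=A_{k,k+1}P_{k+1}\big(R_k(y_k-x_k)-R_k(y'_k-x_k)\big).
\]
By \eqref{E:Dich}, \eqref{E:Rem} and (1), the norm of this vector is at most
\[
4\ell\,\omega_k^{-1/3}\cdot Mr\omega_k\cdot2\ell\,\omega_k^{-1/3}|u_k|=\eta_k|u_k|,\qquad\eta_k:=8M\ell^2r\,\omega_k^{1/3}.
\]
So the map $\pi_ky\mapsto A_{k,k+1}\pi_{k+1}y$, $y\in S$, changes distances by a factor between $1-\eta_k$ and $1+\eta_k$. Therefore
\[
(1-\eta_k)^d\,\frac{m(\pi_kY)}{J_k(x)}\le\frac{m(\pi_{k+1}Y)}{J_{k+1}(x)}\le(1+\eta_k)^d\,\frac{m(\pi_kY)}{J_k(x)} .
\]
Since $\sum_k\eta_k\le\frac14$, it follows that $m(\pi_kY)\asymp J_k(x)\,m(\pi_0Y)$. Finally $m(\pi_0Y)\asymp m(Y)$, because $\pi_0$ is $\ell$-Lipschitz and, by (1), has a $2\ell$-Lipschitz inverse on $\pi_0(S)$.
\end{proof}

\subsection{Unstable plaques for partially hyperbolic systems}\label{S:Plaques}
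Let $f|_\Lambda$ be partially hyperbolic. The spaces $E^u_x$ have finite dimension. Otherwise $Df^n_x$ would map an infinite orthonormal sequence to an $e^{n\lambda_0}$-separated one, contrary to C2). By continuity, the level sets of $\dim E^u_x$ are finitely many disjoint compact invariant sets, and each satisfies C3) with a smaller $U$. So we may assume that $\dim E^u_x=d$ is constant.

Let $P_x$ be the projection onto $E_x=E^u_x$ along $E^{cs}_x$. For any invariant measure, the positive exponents are those in $E^u$, so $d(x)=d$ and $\lambda^+\ge\lambda_0$ in Theorem \ref{T:Classical}. Take
\[
\sigma=\min\{1,\lambda_0/2\},\qquad\ell=1+\max_{x\in\Lambda}\|P_x\|,\qquad\rho=\rho_\sigma .
\]
Define the {\it plaques} $W_r(x)=\{y\in\Lambda:\rho(x,y)\le r\}$. They are compact subsets of leaves.

For $j,k\le0$ we have $\|A_{k,j}Q_j\|\le\ell$ when $k\ge j$, and $\|A_{k,j}P_j\|\le\ell e^{-\lambda_0(j-k)}$ when $k\le j$. Both bounds are at most $\ell\omega_k/\omega_j$. Thus case (B) applies at every $x\in\Lambda$, with $S=W_r(x)$ and $\|w\|_0=|w|$. For $0<r\le r_*$, Lemma \ref{L:Main} gives:
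\begin{itemize}
\item[(P1)] $W_r(x)=\{x+u+g(u)\}$ is the graph of an $(r/r_*)$-Lipschitz map $g$ into $E^{cs}_x$, with $g(0)=0$, whose domain contains the ball of radius $r/2$ in $E_x$.
\item[(P2)] $m(W_r(x))\asymp r^d$, and $m(Y)\le C(\diam Y)^d$ for $Y\subset W_r(x)$.
\item[(P3)] $m(f^{-n}Y)\asymp J_{-n}(x)\,m(Y)$ for $Y\subset W_r(x)$ and $n\ge0$.
\end{itemize}
Indeed, (P1) follows from parts (1) and (2), and it implies (P2). For (P3), note that $f^{-n}Y\subset W_r(x_{-n})$, so $m(f^{-n}Y)\asymp m(\pi_{-n}Y)$ by (P1) at $x_{-n}$; now use part (3).

\begin{lemma}\label{L:Cover}
Let $0<r\le r_*/2$ and $p\in\Lambda$, and let $K\subset W_r(p)$ be compact with $m(K)>0$. Then
\begin{itemize}
\item[(a)] $m(K\cap f^{-n}Y)\le C\sup_{z\in\Lambda}m(Y\cap W_{2r}(z))$ for all $n\ge0$ and Borel $Y\subset\Lambda$;
\item[(b)] $\inf_{z\in\Lambda}m(W_r(z)\setminus f^nK)\to0$ as $n\to\infty$.
\end{itemize}
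\end{lemma}

\begin{proof}
The compact sets $K^{(n)}=\{y:\rho(y,K)\le re^{-\sigma n}\}$ lie in $W_{2r}(p)$ and decrease to $K$. Fix $n$, and take a maximal set $\{z_i\}\subset f^nK$ with pairwise $\rho$-distances greater than $2r$. The plaques $W_{2r}(z_i)$ cover $f^nK$. The sets $f^{-n}W_r(z_i)$ are disjoint, have positive volume and lie in $K^{(n)}$; in particular there are at most countably many. With $a_i=J_{-n}(z_i)$, property (P3) gives
\begin{align}
m(K\cap f^{-n}Y)&\le C\sum_ia_i\,m(Y\cap W_{2r}(z_i)),\label{E:Up}\\
\sum_ia_i\,m(Y\cap W_r(z_i))&\le C\,m(K^{(n)}\cap f^{-n}Y).\label{E:Down}
\end{align}
Taking $Y=\Lambda$ in both and using (P2), we get $c\,r^{-d}m(K)\le\sum_ia_i\le C$. Now (a) follows from \eqref{E:Up}. Taking $Y=\Lambda\setminus f^nK$ in \eqref{E:Down} bounds the infimum in (b) by $Cr^d\,m(K^{(n)}\setminus K)/m(K)$, which tends to $0$.
\end{proof}

\subsection{Proof of Theorem \ref{T:Exist}}
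Let $r=r_*/2$ and $K=W_r(p)$ for some $p\in\Lambda$. Let $\mu$ be a weak$^*$ limit point of the measures $\frac1n\sum_{k<n}f^k_*(m|_K)/m(K)$. It is an invariant probability measure on $\Lambda$. By Lemma \ref{L:Cover}(a),
\begin{equation}\label{E:Open}
\mu(O)\le\frac C{m(K)}\sup_{z\in\Lambda}m(O\cap W_{2r}(z))\qquad\text{for every relatively open }O\subset\Lambda .
\end{equation}
Suppose that $Y\subset\Gamma$ is Borel and $\Leb_x(Y)=0$ for all $x\in Y$. Then $Y$ meets every plaque in an $m$-null set. By Lemma \ref{L:SRB} it suffices to show that $\mu(Z)=0$ for every compact $Z\subset Y$.

Suppose $\mu(Z)>0$, and let $O_j$ be the open $\frac1j$-neighborhood of $Z$ in $\Lambda$. By \eqref{E:Open} there are $\varepsilon>0$ and points $z^j$ with $m(O_j\cap W_{2r}(z^j))\ge\varepsilon$. Pass to a subsequence along which $z^j\to z$. Cover the null set $Z\cap W_{2r}(z)$ by open sets $B_i$ with $\sum_i(\diam B_i)^d<\varepsilon/C$, where $C$ is the constant in (P2).

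Since $\rho$ is lower semicontinuous, every limit point of a sequence $y^j\in O_j\cap W_{2r}(z^j)$ lies in $Z\cap W_{2r}(z)$. As $\Lambda$ is compact, it follows that $O_j\cap W_{2r}(z^j)\subset\bigcup_iB_i$ for large $j$. Then (P2) gives $m(O_j\cap W_{2r}(z^j))<\varepsilon$, a contradiction. \qed

\section{Proof of Theorems \ref{T:Count} and \ref{T:Obs}}\label{S:Obs}

In this section we assume only C1)--C3). A point $x\in\Lambda$, with given projections along its orbit, is {\it $(\sigma,\ell)$-hyperbolic} if \eqref{E:Dich} holds for all $j,k\ge0$.

\subsection{Moving volume between transversals}
Consider the metrics and closed balls
\[
\rho^+_n(x,y)=\max_{0\le k\le n}e^{\sigma k}|x_k-y_k|,\qquad B_n(x,r)=\{y\in\HH:\rho^+_n(x,y)\le r\}.
\]

\begin{lemma}\label{L:Volume}
Let $x$ be $(\sigma,\ell)$-hyperbolic, let $0<r\le r_*$ and $n\ge0$, and put
\[
V_n(x)=m\{u\in E_x:\ |Df^k_xu|\le e^{-\sigma k}\text{ for }0\le k\le n\}.
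\]
If $D$ is flat at $x$, then $m(D\cap B_n(x,r))\le Cr^dV_n(x)$. If $D$ is $r$-full at $x$, then $m(D\cap B_n(x,r))\ge cr^dV_n(x)$.
\end{lemma}

\begin{proof}
This is case (F), with $S=D\cap B_n(x,r)$. The unit ball of $\|\cdot\|_n$ has volume $J_n(x)V_n(x)$. By Lemma \ref{L:Main}(3), $m(S)\asymp m(\pi_nS)/J_n(x)$. Now apply Lemma \ref{L:Main}(2).
\end{proof}

\begin{prop}\label{P:Transfer}
Let $K\subset\Lambda$ be a compact set of $(\sigma,\ell)$-hyperbolic points with $\dim E_x=d$, and suppose that $K$ is flat at each of its points. Let $0<r\le r_*/2$. There is a closed set $K^s\subset\HH$, every point of which is asymptotic to a point of $K$, such that
\[
m(D\cap K^s)\ge c\,m(K)
\]
for every closed set $D$ that is $r$-full at each point of $K$.
\end{prop}

\begin{proof}
Let $T_n=\bigcup_{x\in K}B_n(x,r)$ and $K^s=\bigcap_nT_n$. The sets $T_n$ decrease, and they are closed because $K$ is compact. For $y\in K^s$, the nonempty compact sets $K\cap B_n(y,r)$ decrease, so they have a common point. This point is asymptotic to $y$.

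Take a maximal subset $F\subset K$ with pairwise $\rho^+_n$-distances greater than $2r$. It is finite. The balls $B_n(x,2r)$, $x\in F$, cover $K$, and the balls $B_n(x,r)$ are disjoint. By Lemma \ref{L:Volume},
\begin{align*}
m(K)&\le\sum_{x\in F}m(K\cap B_n(x,2r))\le C\sum_{x\in F}r^dV_n(x)\\
&\le C\sum_{x\in F}m(D\cap B_n(x,r))\le C\,m(D\cap T_n).
\end{align*}
The set $D\cap T_0$ is a bounded part of a Lipschitz graph, so it has finite volume. Let $n\to\infty$.
\end{proof}

\subsection{Observable sets}
Let $\mu$ be a hyperbolic measure, with the projections of Theorem \ref{T:Classical}.

\begin{lemma}\label{L:Temper}
Almost every point is $(\sigma,\ell)$-hyperbolic for some rational $\sigma\in(0,1]$ and some integer $\ell$.
\end{lemma}

\begin{proof}
The invariant sets $\{\lambda^-<-\sigma\}$, with $\sigma\in(0,1]$ rational, cover almost every point. On one of them put
\[
b(x)=\sup_{n\ge0}\max\big\{e^{\sigma n}\|Df^n_x|_{\ker P_x}\|,\ \|Df^{-n}_x|_{E_x}\|\big\}\in[1,\infty).
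\]
By the chain rule, $b(x)\le eM\,b(fx)$. So $\log b\circ f-\log b$ is bounded below, and by Birkhoff's theorem $\frac1j\log b(x_j)$ converges in $[0,\infty]$ almost everywhere. By Poincar\'e recurrence the limit is $0$. Hence for almost every $x$ there is $\ell$ with $b(x_j)(1+\|P_{x_j}\|)\le\ell e^{\sigma j/3}$ for all $j\ge0$. This implies \eqref{E:Dich}.
\end{proof}

We remove an invariant null set from $\Gamma$, so that Lemma \ref{L:Temper} applies to all its points.

\begin{lemma}\label{L:Obs}
Let $Y\subset\Gamma$ be Borel, and let $x\in Y$ satisfy $\Leb_x(Y)>0$. Then there is an observable set, every point of which is asymptotic to a point of $Y\cap W^u(x)$.
\end{lemma}

\begin{proof}
Let $d=d(x)$. By Lemma \ref{L:Temper} and inner regularity, there are $\sigma,\ell$ and a compact set $K_0\subset Y$ of $(\sigma,\ell)$-hyperbolic points that has positive volume and lies in an embedded $C^1$ disc of $W^u(x)$. Take $p$ in the support of $m|_{K_0}$, and let $K=\{y\in K_0:|y-p|\le\delta\}$. Then $m(K)>0$ for every $\delta>0$.

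Let $y\in K$. Let $u$ be a unit vector that is either parallel to a chord of $K$, or lies in a $d$-dimensional subspace $E'$ within $\delta$ of $E_p$. The disc is $C^1$ and has tangent space $E_y$ at $y$, so $\dist(u,E_y)\to0$ as $\delta\to0$, uniformly in $y$ and $u$. Moreover $|u-P_yu|\le\ell\,\dist(u,E_y)$. So for small $\delta$, the set $K$ and all the planes $z+E'$ are flat at every $y\in K$.

Such a plane is the graph of a map $g$ defined on all of $E_y$, and $|g(0)|\le2\ell|z-y|$. Put $r=r_*/2$ and take $\delta\le\theta r/(4\ell)$. Then $z+E'$ is $r$-full at every $y\in K$ whenever $|z-p|<\delta$. By Proposition \ref{P:Transfer}, the set $K^s$ is observable.
\end{proof}

Let $\mathcal O$ be the set of probability measures $\nu$ on $\Lambda$ for which some observable set consists of points generic for $\nu$. This set does not depend on $\mu$. The next observation is essentially the one made in \cite{LLL}.

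\begin{lemma}\label{L:Countable}
The set $\mathcal O$ is at most countable.
\end{lemma}

\begin{proof}
Consider the countably many planes $z^0+\mathrm{span}(z^1,\dots,z^d)$, with all $z^i$ in a fixed countable dense subset of $\HH$. Every observable set has positive Lebesgue measure in one of them. Distinct measures have no common generic point, and a plane contains at most countably many disjoint Borel sets of positive measure.
\end{proof}

\subsection{Proof of Theorem \ref{T:Obs}}
Let $G$ be the set of $x\in\Gamma$ for which $\frac1n\sum_{k<n}\delta_{x_k}$ and $\frac1n\sum_{k<n}\delta_{x_{-k}}$ converge to the same measure $\nu_x$. This is an invariant Borel set, and it has full measure by Birkhoff's theorem. The sets $K_\nu=\{x\in G:\nu_x=\nu\}$ are disjoint, invariant and Borel. Backward averages agree along a leaf, so $G\cap W^u(x)\subset K_{\nu_x}$ for $x\in G$. Lemmas \ref{L:SRB} and \ref{L:Obs} therefore give:
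\begin{itemize}
\item[$(*)$] Every Borel set $Y\subset G$ with $\mu(Y)>0$ contains a point $x$ such that some observable set consists of points asymptotic to points of $K_{\nu_x}$. In particular $\nu_x\in\mathcal O$.
\end{itemize}

The set $\{x\in G:\nu_x\notin\mathcal O\}$ is Borel by Lemma \ref{L:Countable}, and hence null by $(*)$. So the countably many sets $K_\nu$ with $\nu\in\mathcal O$ and $\mu(K_\nu)>0$ cover almost every point.

Fix one of them. The normalized restriction of $\mu$ to $K_\nu$ is invariant, and almost all of its points are generic for $\nu$. By dominated convergence it equals $\nu$. It is ergodic, since the Birkhoff averages of continuous functions are constant almost everywhere. Finally, $(*)$ with $Y=K_\nu$ gives an observable set of points $y$ that are generic for $\nu$ and satisfy $\dist(y_n,K_\nu)\to0$. \qed

\subsection{Proof of Theorem \ref{T:Count}}
By Theorem \ref{T:Obs}, every ergodic hyperbolic SRB measure belongs to $\mathcal O$. Apply Lemma \ref{L:Countable}. \qed

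\section{Proof of Theorems \ref{T:Unique} and \ref{T:Finite}}\label{S:Unif}

Let $f|_\Lambda$ be uniformly hyperbolic. An ergodic measure lives on one of the finitely many level sets of $\dim E^u$, and in the topologically mixing case there is only one such set. So we may again take $d$ constant, and we keep the notation of Section \ref{S:Plaques}. Now every point of $\Lambda$ is $(\sigma,\ell)$-hyperbolic. Fix $r=\theta r_*/2$.

\subsection{Saturated sets}
A Borel set $X\subset\Lambda$ is {\it saturated} if it contains every point of $\Lambda$ that is asymptotic to a point of $X$. The image of a saturated set under $f$ is saturated.

\begin{lemma}\label{L:Near}
There are $\delta\in(0,r]$ and $c_0>0$ such that, for every saturated $X$ and all $x,y\in\Lambda$ with $|x-y|\le\delta$,
\[
m(X\cap W_r(y))\ge c_0\,m(X\cap W_\delta(x)).
\]
\end{lemma}

\begin{proof}
Let $z\in W_\delta(x)$. Then $|z-x|\le\delta$ and $|z-y|\le2\delta$, so $\|P_z-P_x\|$ and $\|P_z-P_y\|$ tend to $0$ with $\delta$, uniformly. By (P1), the plaques $W_\delta(x)$ and $W_r(y)$ are graphs of slope at most $\theta/2$ over $E_x$ and $E_y$. Hence both are flat at $z$ when $\delta$ is small.

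Let $g$ be the map given by (P1) for $W_r(y)$, and let $w\in E_z$ with $|w|\le r/4$. For small $\delta$, the projection $P_y$ is injective on $E_z$. So the equation $P_z(y+u+g(u)-z)=w$, for $u\in E_y$, is equivalent to
\[
u=P_yw-P_yP_z(y-z)-P_y(P_z-P_y)(u+g(u)).
\]
For small $\delta$ the right side is a contraction of the ball $|u|\le r/2$ into itself, so there is a solution. Thus, as a graph at $z$, the plaque $W_r(y)$ is defined over the ball of radius $r/4$ in $E_z$. Its height over $0$ is at most $2\ell|y-z|\le4\ell\delta$. So it is $\frac r{4\ell}$-full at $z$ when $\delta$ is small.

Apply Proposition \ref{P:Transfer} to $D=W_r(y)$ and any compact $K\subset X\cap W_\delta(x)$. Since $X$ is saturated, $D\cap K^s\subset X$. Take the supremum over $K$.
\end{proof}

We fix these $\delta$ and $c_0$, and put $\alpha=\inf_{x\in\Lambda}m(W_\delta(x))$, which is positive by (P2). For saturated $X$ and $|x-y|\le\delta$, the lemma gives
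\begin{equation}\label{E:Spread}
m(W_r(x)\setminus X)\le\alpha/2\quad\Longrightarrow\quad m(X\cap W_r(y))\ge c_0\alpha/2 .
\end{equation}

Next suppose that $X\subset\Lambda$ is Borel and $\mu(X)>0$ for some SRB measure $\mu$. By Lemma \ref{L:SRB}, $X$ has positive volume in the leaf of a point of $\Gamma$. By Theorem \ref{T:Classical}(b), that leaf is covered by countably many plaques $W_r(p)$. So $X$ contains a compact subset of positive volume of one plaque, and Lemma \ref{L:Cover}(b) gives
\begin{equation}\label{E:Fill}
\inf_{z\in\Lambda}m(W_r(z)\setminus f^nX)\to0\qquad(n\to\infty).
\end{equation}

\subsection{Proof of Theorem \ref{T:Finite}}
For an ergodic SRB measure $\nu$, let $X_\nu$ be the set of its generic points in $\Lambda$. These sets are disjoint, invariant and saturated, and $\nu(X_\nu)=1$. By \eqref{E:Fill} there is $z_\nu\in\Lambda$ with
\[
m(W_r(z_\nu)\setminus X_\nu)<\min\{1,c_0\}\,\alpha/2 .
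\]
If $|z_\nu-z_{\nu'}|\le\delta$, then \eqref{E:Spread} gives $m(X_\nu\cap W_r(z_{\nu'}))\ge c_0\alpha/2$. So $X_\nu$ meets $X_{\nu'}$, and $\nu=\nu'$. Distinct measures thus give points more than $\delta$ apart in the compact set $\Lambda$, and there are only finitely many. \qed

\subsection{Proof of Theorem \ref{T:Unique}}
Assume now that $f|_\Lambda$ is topologically mixing.

\begin{lemma}\label{L:ZeroOne}
Let $\mu,\mu'$ be SRB measures, and let $X,X'$ be saturated sets with $\mu(X)>0$ and $\mu'(X')>0$. Then $X\cap X'\ne\emptyset$.
\end{lemma}

\begin{proof}
Apply topological mixing to a finite open cover of $\Lambda$ by sets of diameter at most $\delta$. We get $N$ with $re^{-\sigma N}\le\delta$ such that, for all $x,y\in\Lambda$, some $z\in\Lambda$ satisfies
\[
|z-x|\le\delta,\qquad|f^Nz-y|\le\delta .
\]
Let $L$ be a Lipschitz constant of $f^N$ on the compact set $\Lambda$. By \eqref{E:Fill}, for large $n$ there are $x,y\in\Lambda$ with
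\[
m(W_r(x)\setminus f^nX)<c_0^2L^{-d}\alpha/2,\qquad m(W_r(y)\setminus f^{n+N}X')\le\alpha/2 .
\]
Choose $z$ for this pair. By \eqref{E:Spread}, $m(f^{n+N}X'\cap W_r(f^Nz))\ge c_0\alpha/2$. Since $f^{-N}W_r(f^Nz)\subset W_\delta(z)$, it follows that $m(f^nX'\cap W_\delta(z))\ge c_0L^{-d}\alpha/2$. Lemma \ref{L:Near} now gives
\[
m(f^nX'\cap W_r(x))\ge c_0^2L^{-d}\alpha/2 .
\]
Hence $f^nX'$ meets $f^nX$, and so $X'$ meets $X$.
\end{proof}

Call a bounded Borel function $\psi$ on $\Lambda$ {\it stable} if it takes equal values at asymptotic points. The sets $\{\psi<t\}$ and $\{\psi\ge t\}$ are then saturated and disjoint for every $t$. By Lemma \ref{L:ZeroOne}, a stable function is almost everywhere equal to a constant, and the constant is the same for all SRB measures.

An SRB measure $\mu$ exists by Theorem \ref{T:Exist}. For $\phi\in C(\Lambda)$, the function $\limsup_n\frac1n\sum_{k<n}\phi\circ f^k$ is stable, and its $\mu$-integral is $\int\phi\,d\mu$. So $\int\phi\,d\mu$ is the same for all SRB measures. This proves uniqueness.

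For mixing, let $\phi\in C(\Lambda)$ and suppose that $\phi\circ f^{n_j}\to\psi$ weakly in $L^2(\mu)$, where $n_j\to\infty$. By Mazur's lemma there are finite convex combinations $\psi_i$ of $\{\phi\circ f^{n_j}:j\ge i\}$ that converge to $\psi$ in $L^2(\mu)$. After passing to a subsequence, they converge almost everywhere. If $x,y\in\Lambda$ are asymptotic, then $\psi_i(x)-\psi_i(y)\to0$. So $\limsup_i\psi_i$ is stable, and $\psi$ is constant almost everywhere. The constant is $\int\psi\,d\mu=\int\phi\,d\mu$.

The bounded sequence $\phi\circ f^n$ thus has only one weak limit point, and it converges weakly to $\int\phi\,d\mu$. Since $C(\Lambda)$ is dense in $L^2(\mu)$, the measure $\mu$ is mixing. \qed

\appendix

\section{SRB Measures and Null Sets}\label{S:App}

We prove Lemma \ref{L:SRB}.

\subsection{Necessity}
Let $\mu$ be SRB, and let $Y\subset\Gamma$ be a Borel set with $\Leb_x(Y)=0$ for all $x\in Y$. Then $\Leb_x(Y)=0$ for all $x\in\Gamma$. If $\mathcal P$ is a subordinate partition, then $\mu(Y)=\int\mu^{\mathcal P}_x(Y)\,d\mu(x)=0$. It remains to check that a subordinate partition exists.

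For rational $\sigma>0$ and integers $q\ge1$, let $\Gamma_{\sigma,q}$ be the set of $x\in\Gamma$ such that $\sigma<\lambda^+(x)$ and \eqref{E:Local} holds for all $y$. It is Borel, because the pairs $(x,y)$ violating \eqref{E:Local} form a countable union of compact sets. The sets $\Gamma_{\sigma,q}$ cover $\Gamma$. So almost all of $\Gamma$ is covered by compact sets $K_1,K_2,\dots$, each lying in some $\Gamma_{\sigma,q}$ and having diameter at most $1/(5q^2)$.

Fix $i$, and write $\rho=\rho_\sigma$ and $s=1/(5q)$ for its parameters. By \eqref{E:Local},
\begin{equation}\label{E:Gap}
x,x'\in K_i,\quad\rho(x,x')\le5s\quad\Longrightarrow\quad\rho(x,x')\le s .
\end{equation}
In particular $\rho\le s$ is an equivalence relation on $K_i$. Choose $t\in(0,s]$ with $\mu\{\rho(\cdot,K_i)=t\}=0$, and let $S_i$ be the compact set $\{\rho(\cdot,K_i)\le t\}$. If $y,y'\in S_i$ are within $\rho$-distance $t$ of $x,x'\in K_i$ respectively, then \eqref{E:Gap} shows that $\rho(y,y')\le3s$ if and only if $\rho(x,x')\le s$. So $\rho\le3s$ is a closed equivalence relation on $S_i$. The quotient is compact and metrizable, and hence the classes form a measurable partition of $S_i$.

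Use this partition on $S_i\setminus\bigcup_{j<i}S_j$ for each $i$, and let the remaining null set be one atom. Every other atom lies in a leaf. Almost every $y$ belongs to some $S_i\setminus\bigcup_{j<i}S_j$ and satisfies $\rho(y,K_i)<t$ for that $i$. The earlier sets $S_j$ are closed, so the atom of $y$ contains a $\rho$-ball about $y$. By Theorem \ref{T:Classical}(b), this ball is a neighborhood of $y$ in its leaf.

\subsection{Sufficiency}
For a Borel probability measure $\nu$ on $\HH$, let
\[
Z_d(\nu)=\Big\{y:\ \sup_{k\ge0}2^{kd}\,\nu(B(y,2^{-k}))=\infty\Big\},
\]
where $B$ denotes a ball of $\HH$. We use two elementary density facts (cf.\ \cite[2.10.19]{F}).

First, $m_d(Z_d(\nu))=0$. Indeed, for every $L$ this set is covered by balls $B(y,t)$ with $\nu(B(y,t))\ge Lt^d$. By the $5r$-covering lemma, it is covered by the fivefold enlargements of a disjoint subfamily, whose radii satisfy $\sum t_i^d\le1/L$.

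Second, $\nu\ll m_d$ outside $Z_d(\nu)$. Indeed, a set of diameter $t<1$ that contains a point where the supremum is at most $L$ has $\nu$-measure at most $L(2t)^d$.

Now assume the condition in Lemma \ref{L:SRB}. Let $\mathcal P$ be a subordinate partition, with conditional measures $\mu_x$. Choose a Borel set $\Gamma'\subset\Gamma$ of full measure on which $x\mapsto\mu_x$ is Borel and depends only on the atom, and on which the atoms have the properties in Definition \ref{D:SRB}. The set
\[
Y=\{x\in\Gamma':\ x\in Z_{d(x)}(\mu_x)\}
\]
is Borel. A leaf contains only countably many atoms that meet $\Gamma'$, since each has nonempty interior in the leaf. By the first fact, $\Leb_x(Y)=0$ for every $x\in Y$, and hence $\mu(Y)=0$. So for almost every $x$ the measure $\mu_x$ is carried by $(\mathcal P(x)\cap\Gamma')\setminus Y$, which is a subset of $W^u(x)\setminus Z_{d(x)}(\mu_x)$. By the second fact, $\mu_x\ll\Leb_x$. \qed

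\end{document}
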